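\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{constr}[dfn]{Construction}
\newtheorem{prob}[dfn]{Problem}
\newtheorem{claim}{Claim}

\begin{document}

\title{Counting odd cycles and vertex-critical subgraphs\\ in $k$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A question of Gallai from 1984 asks whether a $k$-critical graph on $n$ vertices must have at least $n$ subgraphs that are $(k-1)$-critical. In their work on this question, Ma and Yang showed that the minimum number of odd cycles in an $n$-vertex $4$-critical graph is $\Theta(n^2)$, and asked for its order of magnitude when $k\ge5$.

We solve their problem for all sufficiently large $k$. The answer is $\Theta_k(n^4)$, so the exponent does not grow with $k$. We also show that the vertex-critical form of Gallai's question has a negative answer for every $k\ge55$. There are arbitrarily large $k$-vertex-critical graphs with only $k\,n^{O(1/k)}$ induced $(k-1)$-vertex-critical subgraphs, which matches the 1995 lower bound of Abbott and Zhou up to the constant in the exponent. Gallai's question for edge-critical subgraphs remains open.
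\end{abstract}

\section{Introduction}

Graphs are finite and, unless called multigraphs, simple. A graph with chromatic number $k$ is \emph{$k$-critical} if all its proper subgraphs are $(k-1)$-colorable, and \emph{$k$-vertex-critical} if all its proper induced subgraphs are. The following question was raised in 1984 (see \cite[Problem 5.9]{JT}).

\begin{prob}[Gallai]\label{prob:G}
Does every $k$-critical graph on $n$ vertices have at least $n$ distinct $(k-1)$-critical subgraphs?
\end{prob}

Stiebitz \cite{S} gave the lower bound $\log_2n$, and Abbott and Zhou \cite{AZ} raised it to $((k-1)!\,n)^{1/(k-1)}$. For $k=4$ the subgraphs in question are the odd cycles, and Hare \cite{H} gave a positive answer. Ma and Yang \cite{MY} improved the general exponent to $1/(k-2)$ and proved that every $4$-critical graph has $\Omega(n^2)$ odd cycles, which is the right order. Their quadratic bound holds for every $k\ge4$. They expected a better bound for larger $k$ and posed the following problem.

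\begin{prob}[Ma and Yang \cite{MY}]\label{prob:MY}
For $k\ge5$, what is the order of magnitude of the minimum number of odd cycles in a $k$-critical graph on $n$ vertices?
\end{prob}

As far as we know, no lower bound beyond $\Omega(n^2)$ was available. The extremal examples for $k=4$ are the odd wheels. Their natural analogue, the join of an odd cycle and $K_{k-3}$, has $\Theta_k(n^{2k-6})$ odd cycles, which suggests an exponent growing with $k$. Our main result shows that this does not happen.

\begin{thm}\label{thm:main}
There is $k_0$ such that for every $k\ge k_0$, the minimum number of odd cycles in a $k$-critical graph on $n$ vertices is $\Theta_k(n^4)$. The upper bound holds for every $k\ge4$.
\end{thm}

Our second result concerns Problem~\ref{prob:G}. For a graph $G$ with $\chi(G)=k$, let $g(G)$ be the number of its induced $(k-1)$-vertex-critical subgraphs. Equivalently, $g(G)$ counts the minimal vertex sets inducing chromatic number $k-1$. It equals $n$ for complete graphs and for joins of an odd cycle and a clique, so it is natural to ask whether $g(G)\ge n$ for all $k$-vertex-critical $G$.

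The bounds of Stiebitz and of Abbott and Zhou hold for $g$. Indeed, take a $(k-1)$-coloring of $G-v$ and, for each color class, a minimal set avoiding that class. These $k-1$ sets are distinct and have intersection $\{v\}$, so $\binom{g(G)}{k-1}\ge n$. We show that both bounds are close to the truth.

\begin{thm}\label{thm:vertex}
Let $k\ge55$.
\begin{itemize}
\item[(a)] There is a $k$-critical graph $G$ on $n\ge2^{\lfloor(k-1)/9\rfloor}$ vertices with $g(G)<n$ and $g(G)\le3k$.
\item[(b)] For infinitely many $n$ there is a $k$-vertex-critical graph $G$ on $n$ vertices with $g(G)\le2k\,n^{209/k}$.
\end{itemize}
\end{thm}

This does not settle Problem~\ref{prob:G}, which also counts subgraphs that are not vertex-minimal. It shows that a positive solution has to use such subgraphs.

The paper is arranged as follows. Section 2 contains notation and standard tools. Section 3 introduces removable sets and uses them to control parity. In Section 4 we count paths across a $2$-cut, and in Section 5 we prove two lemmas that produce cycles. Theorem~\ref{thm:main} is proved in Section 6. Theorem~\ref{thm:vertex} is proved in Section 7, which is independent of the other sections. We finish with some open problems. No constant has been optimized.

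\section{Preliminaries}

For a graph $K$, write $|K|$ and $e(K)$ for its numbers of vertices and edges, and put $t(K)=e(K)-|K|+1$. In Sections 2--5, $G$ is a $k$-critical graph and $k$ is sufficiently large. Thus $G$ is $2$-connected and has minimum degree at least $k-1$.

\begin{lem}[Dirac \cite{D}; see \cite{ST}]\label{lem:dirac}
If $\{x,y\}$ is a $2$-cut of $G$, then $xy\notin E(G)$ and $G-\{x,y\}$ has exactly two components. For one of them, $D$, the graph $G[D\cup\{x,y\}]+xy$ is $k$-critical.
\end{lem}

The next lemma is well known.

\begin{lem}\label{lem:comp}
For every nonempty $S\subseteq V(G)$, the graph $G-S$ has at most $|S|^{|S|}$ components.
\end{lem}

\begin{proof}
For each component $D$, take a $(k-1)$-coloring of $G-D$. The partition it induces on $S$ extends to every other component but not to $D$. Hence these partitions are distinct.
\end{proof}

\begin{lem}[{\cite[Lemma 2.4]{MY}}]\label{lem:paths}
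Any two vertices of a $2$-connected graph $K$ are joined by at least $t(K)+1$ paths.
\end{lem}

By subdividing edges, this also holds for multigraphs.

\begin{thm}[Lov\'asz {\cite[Problem 6.67]{L}}]\label{thm:three}
Three edges of a $3$-connected graph lie on a common cycle, unless they have a common end or form an edge cut.
\end{thm}

The theorem is usually stated for independent edges. If two of the edges meet, it follows by deleting their common end. Note also that for two given edges of a $3$-connected graph, at most one further edge forms an edge cut with them, because the symmetric difference of two cuts is a cut.

A \emph{fan} from a vertex $z$ to a path $P$ not containing $z$ is a set of paths, called \emph{legs}, from $z$ to distinct vertices of $P$, pairwise sharing only $z$ and meeting $P$ only in their ends. By Menger's theorem, for a maximum fan there is a set $S\not\ni z$ that separates $z$ from $P$ and consists of one vertex from each leg. The ends of any fan are among the ends of some maximum fan \cite{P}.

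We often designate some subpaths of $P$ as \emph{rails}. If two legs end on the same rail, we can \emph{insert} $z$ into $P$ by substituting these legs for the part of the rail between their ends. Only inner vertices of that rail are lost.

A \emph{side} of a $2$-connected graph $K$ is a component $D$ of $K-\{x,y\}$, where $\{x,y\}$ is a $2$-cut. We call $x,y$ its \emph{terminals}. A \emph{path through $D$} is an $(x,y)$-path with nonempty interior in $D$.

We use Tutte's decomposition \cite{T,CE}, as Shapira and Thomas \cite{ST} did for the circumference of critical graphs. Every $2$-connected graph $K$ is obtained from a tree of \emph{torsos} by gluing adjacent torsos along \emph{virtual} edges and then deleting those edges. Each torso is a cycle, a $3$-connected graph, or a \emph{bond} (two vertices joined by at least three edges). No two cycles and no two bonds are adjacent.

A virtual edge $e=ab$ of a torso $R$ stands for a subgraph $K_e$ that meets the rest of $K$ only in $a$ and $b$, and $K_e+ab$ is $2$-connected. The \emph{branch} $B_e=V(K_e)\setminus\{a,b\}$ is a nonempty union of sides with terminals $a,b$. For a nonvirtual edge we put $K_e=e$ and $B_e=\emptyset$. The set $V(R)$ and the branches of $R$ partition $V(K)$. For any nonnegative weights on $V(K)$, some torso is a \emph{center}: each of its branches has at most half of the total weight.

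Let $D$ be a side of $G$ with terminals $x,y$. The \emph{top} of $D$ is the torso of $G[D\cup\{x,y\}]+xy$ that contains $xy$. By Lemma~\ref{lem:dirac}, neither this graph nor $G$ has a bond. Moreover, every branch of a top, or of a torso of $G$, is a side of $G$.

\begin{lem}\label{lem:dense}
Let $p\in V(G)$ and let $H$ be a $2$-connected block of $G-p$. Call a vertex \emph{light} if its degree in $H$ is less than $k-2$.
\begin{itemize}
\item[(a)] No two light vertices are adjacent or have a common neighbor in $H$. Consequently $t(H)\ge k|H|/5$.
\item[(b)] If $E$ is a side of $H$ or of $G$, there are at least $|E|$ paths through $E$. From each $y\in E$ there are at least $|E|$ paths that stay in $E$ until they end at a terminal.
\end{itemize}
\end{lem}

\begin{proof}
(a) A light vertex $v$ is a cut-vertex of $G-p$. It has fewer than $k-2$ neighbors in the component of $G-\{p,v\}$ containing $H-v$. By Lemma~\ref{lem:dirac}, the other component forces $v$ and $p$ to have the same color in any $(k-1)$-coloring. If two light vertices were adjacent, then deleting a third vertex of $H$ would leave a graph that is not $(k-1)$-colorable. If two light vertices $v,v'$ had a common neighbor $z$ in $H$, then any $(k-1)$-coloring of $G-zv$ would be proper for $G$. So at least half of the vertices of $H$ are not light, and the bound on $t(H)$ follows.

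(b) Let $m$ be the number of edges with an end in $E$. If $|E|\ge2$, then at least half of the vertices of $E$ have degree at least $k-2$. Hence $m\ge2|E|$, which also holds when $|E|=1$. Now apply Lemma~\ref{lem:paths}, once after joining the terminals by a new edge and once after identifying them.
\end{proof}

\section{Removable sets and parity}

Let $r\ge4$ be an absolute constant, fixed in the proof of Lemma~\ref{lem:sample}. We assume that $k$ is large in terms of $r$.

An independent set $Z\subseteq V(G)$ is \emph{removable} if, for all $Z'\subseteq Z$ and all $S\subseteq V(G)$ with $|S|\le r$, every component of $G-S$ contains exactly one component of $G-Z'-S$. We then call $G-Z'$ a \emph{reduced graph}. Reduced graphs are $2$-connected and satisfy Lemma~\ref{lem:comp} for $|S|\le r$. No vertex of $Z$ lies in a $2$-cut of $G$ or of a reduced graph.

Removable sets will let us tell cycles apart. The sampling step in the next proof is the blocking-set argument of Bodwin and Patel \cite{BP}.

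\begin{lem}\label{lem:mark}
Let $D$ be $V(G)$ or a side of $G$, and let $A\subseteq D$ with $|A|\ge|D|/100$. Then $A$ contains a removable set of size at least $|A|/(2k)$.
\end{lem}

\begin{proof}
Form $W_0$ by taking all vertices outside $D$, then each vertex of $D$ with probability $k^{-1/2}$, and finally every vertex with at most $r$ neighbors taken so far. Every vertex outside $W_0$ has more than $r$ neighbors in $W_0$. Let $U$ be the set of vertices of $W_0$ that lie in $D$ or are terminals of $D$. Since $|D|\ge k-2$, some outcome has $|U|\le\varepsilon_k|D|$, where $\varepsilon_k\to0$ as $k\to\infty$.

A \emph{link} is a path of length two or three with its ends in $W_0$ and its interior outside $W_0$. Its ends lie in $U$. Start with $W=W_0$. As long as there are a set $S$ with $|S|\le r$ and a link avoiding $S$ whose ends lie in different components of $G[W]-S$, add the link to $W$. Let $Q_1,\dots,Q_m$ be the links added, with corresponding sets $S_1,\dots,S_m$.

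Take a uniformly random $X\subseteq V(G)$, and keep $Q_i$ if $V(Q_i)\subseteq X$ and $S_i\cap X=\emptyset$. Each link is kept with probability at least $2^{-r-4}$. The pairs of ends of the kept links form a forest on $U$, since the last link $Q_i$ of a cycle would have had its ends joined in $G[W]-S_i$ already. Thus $m\le2^{r+4}|U|$, and so $|W\cap D|\le|A|/2$ for large $k$.

Let $|S|\le r$, and take a path in $G-S$ between two vertices of $W_0$. Replace each of its vertices outside $W_0$ by a neighbor in $W_0\setminus S$. Consecutive vertices are now equal, adjacent, or joined by a link avoiding $S$. Hence the two ends are connected in $G[W]-S$. Every vertex outside $W_0$ has a neighbor in $W_0\setminus S$, so every independent set disjoint from $W$ is removable. Take a largest color class of a $k$-coloring of $G[A\setminus W]$.
\end{proof}

\begin{lem}\label{lem:chi}
Let $G'$ be a reduced graph, let $u\in S\subseteq V(G')$ with $|S|\le4$, and let $D$ be a component of $G'-S$. Suppose that $D$ is partitioned into $E,Q_1,\dots,Q_m$ with $m\ge0$, that $z\in E$, and that each $Q_i$ is a component of $G'-\{u,v_i\}$ for some $v_i\in E\setminus\{z\}$. Then $\chi(G'[E])\ge k-5$.
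\end{lem}

\begin{proof}
Let $\hat D$ and $\hat Q_i$ be the components of $G-S$ and $G-\{u,v_i\}$ containing $D$ and $Q_i$. Put $\hat E=\hat D\setminus\bigcup\hat Q_i$. The set $\hat E\setminus E$ is independent, so it suffices to rule out $\chi(G[\hat E])\le k-5$.

Take a $(k-1)$-coloring of $G-z$. Recolor $z$, and all vertices of $\hat E$ whose color differs from that of $u$, using $k-5$ colors absent from $S$. Whenever $v_i$ changes color, exchange its old and new colors in $\hat Q_i$. Neither of these is the color of $u$. We obtain a $(k-1)$-coloring of $G$, a contradiction.
\end{proof}

\begin{lem}\label{lem:switch}
Let $K$ be a graph with vertices $x,y$ such that $K+xy$ is $2$-connected and $\chi(K-\{x,y\})\ge11$. Let $P$ be an $(x,y)$-path in $K$, divided into at most four rails. Then one of the following holds.
\begin{itemize}
\item[(a)] Some rail has a chord whose ends are at even distance along it.
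\item[(b)] There are an odd cycle $C$ disjoint from $P$ and three disjoint paths from $C$ to $P$.
\item[(c)] There is a set $F$ disjoint from $P$, with exactly two neighbors $a,b$ outside $F$, such that $K[F\cup\{a,b\}]$ has $(a,b)$-paths of both parities and some $(x,y)$-path meets $F$.
\end{itemize}
\end{lem}

\begin{proof}
If (a) fails, every rail induces a bipartite graph. Then $V(P)$ induces an $8$-colorable graph, so $K-P$ has an odd cycle $C$. If (b) also fails, two vertices $a,b$ separate $C$ from $P$. Let $F$ be the union of the components of $K-\{a,b\}$ that meet $C$. By $2$-connectivity, there are two disjoint paths from $\{a,b\}$ to $C$, and a cycle of $K+xy$ through $xy$ and a vertex of $F$. This gives (c).
\end{proof}

In case (c), an $(x,y)$-path meeting $F$ has two parts outside $F$, which we take as its rails. Its parity can be chosen freely by changing the part between $a$ and $b$. This remains true after inserting vertices into the rails.

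\begin{lem}\label{lem:flip}
Let $Z$ be removable, let $G'$ be a reduced graph, and let $z\in Z\cap V(G')$. Let $S\subseteq V(G')\setminus\{z\}$ with $|S|\le3$, and let $D$ be the component of $G'-S$ containing $z$. If $a,b\in S$ are joined by a path that contains $z$ and has its interior in $D$, then they are joined by such paths of both parities.
\end{lem}

\begin{proof}
Let $K$ be the block of $G'[D\cup\{a,b\}]+ab$ containing $ab$ and $z$. Choose a minimal set $E\ni z$ that avoids $a,b$ and is a component of $K-\{x,y\}$ for two vertices $x,y$ of $K$. There are two disjoint paths from $\{x,y\}$ to $\{a,b\}$ in $K-E$. So it suffices to find $(x,y)$-paths of both parities that contain $z$ and have their interior in $E$.

Each component of $G'[D]-V(K)$ has exactly two neighbors: one vertex $v$ of $K$, and the third vertex $u$ of $S$. (There are no such components if $|S|=2$.) Here $v\ne z$, because $z$ lies in no $2$-cut. Lemma~\ref{lem:chi}, applied to the component of $z$ after deleting $x$, $y$ and $u$ (if it exists), gives $\chi(G'[E])\ge k-5$.

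Take an $(x,y)$-path through $z$ in $K[E\cup\{x,y\}]$, divide it at $z$ into two rails, and apply Lemma~\ref{lem:switch}. In case (a), the chord changes the parity. In case (b), two of the three paths end on the same rail, and we reroute through either arc of $C$. In case (c), let $P'$ be an $(x,y)$-path meeting $F$. If $z\notin V(P')$, then by the minimality of $E$ there is a fan of size three from $z$ to $P'$. Two of its legs end on the same rail, so we can insert $z$. In each case we obtain both parities.
\end{proof}

\section{Counting paths through a side}

The aim of this section is a quadratic lower bound for the paths of each parity through a side of $G$. We start with a linear one.

\begin{lem}\label{lem:linear}
Every side $D$ of $G$ contains a set $Z_D$ with $|Z_D|\ge|D|/(2k)$ and the following properties. Some path through $D$ avoids $Z_D$. For every $z\in Z_D$, there are paths through $D$ of both parities that meet $Z_D$ exactly in $z$.
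\end{lem}

\begin{proof}
Take $Z_D$ from Lemma~\ref{lem:mark} with $A=D$, and apply Lemma~\ref{lem:flip} in $G-(Z_D\setminus\{z\})$.
\end{proof}

\begin{lem}\label{lem:core}
Let $D$ be a side of $G$ with $3$-connected top $R$, and let $Z\subseteq D\cap V(R)$ be removable. For any distinct $z_1,z_2,z_3\in Z$, the graph $G'=G-(Z\setminus\{z_1,z_2,z_3\})$ has paths through $D$ of both parities, each containing at least two of the $z_i$.
\end{lem}

\begin{proof}
Let $x,y$ be the terminals. All paths below lie in $G'$.

First, $z_j$ has a fan of size three to any path $P$ through $D$ that misses it. Otherwise a set $T$ of two vertices separates $z_j$ from $P$ in $G'$, and hence in $G$. Since $R$ is $3$-connected, $V(R)\setminus T$ lies in one component of $(G[D\cup\{x,y\}]+xy)-T$. This forces $T=\{x,y\}$, which does not separate $z_j$ from the interior of $P$.

Suppose that some path $P$ through $D$ contains $z_i$ and misses $z_j$, and that a maximum fan from $z_j$ to $P$ has size exactly three. Divide $P$ at $z_i$ into two rails and insert $z_j$. Apply Lemma~\ref{lem:flip} to a set of three vertices separating $z_j$ from $P$. It shows that the inserted part can be given either parity, and we are done.

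So we may assume that all such fans have size at least four. Starting with a path through $D$ containing $z_1$, we can then insert $z_2$ and $z_3$. Divide the resulting path at the $z_i$ into four rails. By Lemma~\ref{lem:chi}, we may apply Lemma~\ref{lem:switch}. In case (a) we are done. In case (b), two of the three paths have ends with at most one $z_i$ strictly between them, and we reroute through $C$. In case (c), take a path through $D$ meeting $F$. If $z_1$ is missing, insert it using a fan of size three. There are now at most three rails, so if $z_2$ is missing, insert it using a fan of size four.
\end{proof}

\begin{thm}\label{thm:quad}
There is $c=c(k)>0$ such that every side $D$ of $G$ has at least $c|D|^2$ paths of each parity through it.
\end{thm}

\begin{proof}
We use induction on $d=|D|$, and prove the stronger bound $1.1cd^2$ when the top $R$ of $D$ is $3$-connected. Let $x,y$ be the terminals, let $e_0=xy$, and let $N$ be the number of paths through $D$ of a given parity. Bounds $N=\Omega_k(d^2)$ below do not use the induction hypothesis, and we choose $c$ small enough to cover them. Recall that every side has at least $k-2$ vertices.

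\medskip\noindent\emph{Case 1: $R$ is a cycle.} Let $D_1,\dots,D_m$ be its branches, with $D_1$ the largest. Each vertex of $D\cap V(R)$ is an end of a virtual edge, so there are at most $2m$ such vertices and $\sum|D_i|\ge d/2$.

If $m=1$, then $D_1$ has a $3$-connected top and $N\ge1.1c(d-2)^2\ge cd^2$. If $m\ge2$ and $|D_1|\ge d/10$, then Lemma~\ref{lem:dense}(b) gives $N\ge c|D_1|^2|D_2|\ge cd^2$. Otherwise the branches split into two groups, each of total size at least $d/5$. Lemmas~\ref{lem:dense}(b) and~\ref{lem:linear} then give $N\ge\frac1{2k}\prod|D_i|=\Omega_k(d^2)$.

\medskip
From now on $R$ is $3$-connected.

\medskip\noindent\emph{Case 2: $|D\cap V(R)|\ge d/100$.} Take a removable $Z\subseteq D\cap V(R)$ with $|Z|\ge d/(200k)$. Apply Lemma~\ref{lem:core} to all triples in $Z$. Each path arises from at most $|Z|$ triples, so $N\ge\binom{|Z|}3/|Z|$. Together with $N\ge1$, this gives $N=\Omega_k(d^2)$.

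\medskip\noindent\emph{Case 3: the branches at $x$, or those at $y$, have total size at least $d/100$.} Say these are $D_1,\dots,D_m$, belonging to virtual edges $xv_1,\dots,xv_m$. Let $H$ be the block of $G-x$ containing $V(R)\setminus\{x\}$. It lies in $D\cup\{y\}$ and avoids every $D_i$. By Lemmas~\ref{lem:paths} and~\ref{lem:dense}(a), $H$ has at least $km/5$ paths from $y$ to each $v_i$. Therefore
\[
N\ge\frac{km}5\sum_{i=1}^mc|D_i|^2\ge\frac{kc}5\Big(\sum_{i=1}^m|D_i|\Big)^2\ge1.1cd^2.
\]

\noindent\emph{Case 4: none of the above.} The virtual edges disjoint from $e_0$ now have branches of total size at least $0.97d$. Divide these edges into classes of size one or two, where two edges share a class if they form an edge cut with $e_0$. By Theorem~\ref{thm:three}, two edges $e,e'$ in different classes lie on a cycle with $e_0$.

Suppose that the branches of each class have total size less than $0.9d$. Then $\sum|B_e||B_{e'}|\ge d^2/30$, where the sum is over pairs in different classes. For each such pair, use Lemma~\ref{lem:linear} to pass through one vertex of $Z_{B_e}$ and one vertex of $Z_{B_{e'}}$, with the required parity. In every other branch $B$, avoid $Z_B$. The resulting paths are distinct, so $N=\Omega_k(d^2)$.

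Suppose that a class $\{e\}$ has $|B_e|\ge0.9d$. A cycle through $e_0$ and $e$ misses at least two edges of $R$, and at most one of those forms an edge cut with $e_0$ and $e$. So Theorem~\ref{thm:three} gives a second cycle through $e_0$ and $e$. Hence $N\ge2c(0.9d)^2\ge1.1cd^2$.

Finally, suppose that a class $\{e,e'\}$ has $|B_e|+|B_{e'}|\ge0.9d$. The cut $\{e_0,e,e'\}$ is not a star. Since $R$ is $3$-connected, the cut is a matching and both of its shores induce $2$-connected graphs. So there are at least four cycles through $e_0$ and $e$, and at least four through $e_0$ and $e'$. No cycle contains all three edges. Hence $N\ge4c(|B_e|^2+|B_{e'}|^2)\ge1.1cd^2$.
\end{proof}

\section{Two lemmas for counting cycles}

The two lemmas handle the two ways in which the branches of a $3$-connected torso can be placed: spread out, or concentrated at one vertex.

\subsection{Scattered vertices}

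We need a qualitative version, with marks, of a theorem of Bondy and Locke \cite{BL}.

\begin{lem}\label{lem:BL}
Let some vertices and edges of a $3$-connected graph be marked. If a path contains $h=10^4$ marks, then a cycle contains $8$ marks.
\end{lem}

\begin{proof}
Let $P$ be the path. Join its ends by internally disjoint paths $Q_1,Q_2,Q_3$ with as few edges outside $P$ as possible, and let $\Theta$ be their union. The part of $P$ outside $\Theta$ consists of paths with both ends in $\Theta$, which we call ears. No ear has both ends on one $Q_i$, since rerouting $Q_i$ along it would save an edge outside $P$.

We are done if $\Theta$ has $12$ marks or some ear has $8$ marks. Otherwise, by pigeonhole and the Erd\H os--Szekeres theorem, we may assume that nine disjoint ears with marks join $Q_1$ to $Q_2$, and that their orders on $Q_1$ and $Q_2$ are equal or opposite. Zigzag along $Q_1$ and $Q_2$ through all nine. If the orders are equal, close the cycle through $Q_3$. If they are opposite, close it through the end of $P$ at which the zigzag began.
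\end{proof}

Let $R$ be a $3$-connected torso of $G$. A set $F\subseteq V(G)$ is \emph{scattered} if the vertices of $F\setminus V(R)$ lie in distinct branches of $R$ whose virtual edges are pairwise disjoint. Depth-first search trees, used in the next proof, were applied to critical graphs in \cite{AKS,ST}.

\begin{lem}\label{lem:sample}
There is an absolute constant $s$ with the following property. If $Z$ is removable and $F\subseteq Z$ is a scattered set of size $s$, then $G'=G-(Z\setminus F)$ has an odd cycle containing at least four vertices of $F$.
\end{lem}

\begin{proof}
We choose absolute constants $h\ll h'\ll h''$, put $r=2h'+h''$, and take $s$ large in terms of $r$.

It suffices to find a cycle containing eight vertices of $F$. Indeed, suppose this cycle is even. Since $G'$ is $2$-connected and not bipartite, some path outside the cycle joins two of its vertices and forms an odd cycle with each of the two arcs. One of these arcs contains four vertices of $F$.

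It also suffices to find a path containing $h+2$ vertices of $F$. Vertices of $Z$ are not ends of virtual edges, so removability shows that $R'=R-(Z\setminus F)$ is $3$-connected. Mark the vertices of $F$ in $R'$ and the virtual edges whose branches meet $F$. The path projects to a path of $R'$ with at least $h$ marks. The cycle given by Lemma~\ref{lem:BL} lifts to a cycle of $G'$ containing eight vertices of $F$. So assume that there is no such path.

\medskip\noindent\emph{Step 1: a path with many components attached.} In a depth-first search tree of $G'$, walk down from the root, always entering a subtree with the most vertices of $F$, until no vertex of $F$ remains below. Let $L$ be the path traced. Suppose that $L$ contains $a$ vertices of $F$ and that $b$ subtrees hanging from $L$ meet $F$. Then $s\le2^{a+b}$, so $b\ge\log_2s-h-2$. These subtrees are distinct components $D_i$ of $G'-L$. Choose $z_i\in F\cap D_i$.

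An \emph{ear} for the index $i$ is a path containing $z_i$, with both ends on $L$ and its interior in $D_i$. Take a maximal family of disjoint ears for distinct indices. If it has more than $h'$ members, then by Ramsey's theorem $h+2$ of them span intervals of $L$ that are pairwise disjoint, pairwise nested, or pairwise crossing. In the first case we substitute the ears for their intervals, and in the other two we zigzag through them. Either way we get a path containing $h+2$ vertices of $F$.

So the set $X$ of ends of the family has size at most $2h'$. Discard the indices used in the family. Every ear for a remaining index has an end in $X$.

Greedily choose $h''$ remaining indices $i$, together with distinct neighbors $v_i\in V(L)\setminus X$ of $D_i$. This is possible, since otherwise all the unchosen $D_i$ would be components of $G'-S$ for one set $S$ of size at most $r$, and there are at most $r^r$ of those.

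\medskip\noindent\emph{Step 2: common ends.} For each chosen $i$, take a maximum fan from $z_i$ to $L$ with a leg ending at $v_i$. Let $j_i\ge2$ be its size. Any two legs form an ear, so all other legs end in $X$.

Suppose that $j_i=2$, with the other leg ending at $p$. We want a second ear, from $v_i$ to a vertex of $X\setminus\{p\}$. It exists unless $z_i$ has no fan of size two to $L-p$ in $G'-p$. In that case $z_i$ lies in a side of $G'$ that is contained in $D_i$ and has $p$ as a terminal.

For a given $p$, this happens for at most two indices. To see this, note that these sides are disjoint. Since $R'$ is $3$-connected, each of them either contains all of $V(R')$ apart from its terminals, or lies within a branch. At most one is of the first kind, because $|R'|\ge4$ and the sides share the terminal $p$. For a side of the second kind, the branch contains $z_i$, and $p$ lies in that branch or is one of its terminals. As $F$ is scattered, this determines $i$. Discard these at most $2|X|$ indices.

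By pigeonhole we now find eight indices, say $1,\dots,8$, with the following properties:
\begin{itemize}
\item $j=\min\{j_i,5\}$ is the same for all of them;
\item $v_1,\dots,v_8$ lie in this order in one component of $L-X$;
\item there are distinct $p_1,\dots,p_m\in X$, where $m=\max\{j-1,2\}$, such that each index $i$ has an ear from $v_i$ to each $p_a$.
\end{itemize}
For $j\ge3$ these ears consist of legs of the maximum fans. For $j=2$ the ear to $p_1$ does.

For $i\in\{1,3,5,7\}$ and $a\ne b$, an ear for $i$, the subpath $v_iLv_{i+1}$ and an ear for $i+1$ form a $(p_a,p_b)$-path containing $z_i$ and $z_{i+1}$. Call it a \emph{connector}. Connectors for different $i$ are internally disjoint.

\medskip\noindent\emph{Step 3: parity.} If $j=5$, four connectors form a cycle containing eight vertices of $F$.

If $j\le3$, take two connectors between $p_1$ and $p_2$, one of them using the ear for the index $1$ from $v_1$ to $p_1$. A set of $j$ vertices separates $z_1$ from $L$. By Lemma~\ref{lem:flip}, this ear can be given either parity while still containing $z_1$.

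If $j=4$, let $S$ be a set of four vertices separating $z_1$ from $L$. By Lemma~\ref{lem:chi}, the component of $G'-S$ containing $z_1$ has an odd cycle. Join this cycle to $S$ by two disjoint paths, and continue along the legs. We get paths of both parities, with interior in $D_1$, between two of $v_1,p_1,p_2,p_3$. By symmetry these two are $p_1,p_2$ or $p_1,v_1$. In the latter case, continue along $v_1Lv_2$ and an ear for the index $2$ to $p_2$. Connectors from $p_2$ to $p_3$ and from $p_3$ to $p_1$ now complete an odd cycle containing four vertices of $F$.
\end{proof}

\subsection{Weighted pairs in a block}

Put $\gamma=1/2000$.

\begin{lem}\label{lem:weight}
Let $p\in V(G)$ and let $H$ be a $2$-connected block of $G-p$. Let $w$ be nonnegative weights on $V(H)$ with total $W$, each at most $\gamma W$. Let $P(y,y')$ be the number of $(y,y')$-paths in $H$. Then
\[
\Sigma:=\sum_{y\ne y'}P(y,y')\,w(y)^2w(y')^2=\Omega(W^4).
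\]
\end{lem}

\begin{proof}
We repeatedly use $|E|\sum_{y\in E}w(y)^2\ge w(E)^2$. By Lemma~\ref{lem:comp}, deleting two vertices from $H$ leaves at most $27$ components. So each branch of a torso of $H$ is a union of at most $27$ sides. Call a branch \emph{heavy} if its weight is at least $\gamma W$.

\medskip\noindent\emph{Case 1: a torso other than a cycle has two heavy branches.} Choose a heaviest side in each, say $E$ and $E'$. Then $H-E-E'$ is connected. By Lemma~\ref{lem:dense}(b), $P(y,y')\ge|E||E'|$ for all $y\in E$ and $y'\in E'$. Hence $\Sigma\ge w(E)^2w(E')^2=\Omega(W^4)$.

\medskip\noindent\emph{Case 2: some torso is a cycle whose branches all have weight less than $W/20$.} Cut this torso into five arcs whose interiors, branches included, each have weight at least $W/20$. Each interior contains a side of weight at least $W/540$, and some cycle of $H$ passes through all five sides. Let $E,E'$ be the two with the fewest vertices. One of the two parts of this cycle between $E$ and $E'$ passes through two of the other sides. By Lemma~\ref{lem:dense}(b), again $P(y,y')\ge|E||E'|$ for $y\in E$ and $y'\in E'$, and $\Sigma=\Omega(W^4)$.

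\medskip\noindent\emph{Case 3: neither of the above.} Take a center. If it is not a cycle, call it $R$. Otherwise it has a branch of weight at least $W/20$, and we let $R$ be the adjacent torso in that direction. Then $R$ is not a cycle, and its branch towards the center is heavy. In both situations $R$ has at most one heavy branch, and $V(R)$ together with the other branches has weight at least $W/20$. A bond would give weight at most $29\gamma W$, so $R$ is $3$-connected.

Let $R_0$ be a $3$-connected spanning subgraph of $R$ with at most $3|R|$ edges; such a subgraph exists by \cite{NI}. A \emph{route} for an edge $e$ of $R$ is a path in $H_e$ between the ends of $e$. By Lemma~\ref{lem:paths}, $e$ has at least $e(H_e)-|B_e|$ routes. Fix one \emph{default} route for each edge of $R_0$, and call all other routes \emph{special}. Let $e_1$ be an edge with the most special routes, and let $M$ be the number of special routes of the other edges. There are at least $M^2/2$ unordered pairs of special routes belonging to distinct edges.

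Let $H^*$ be the union of the $H_e$ with $e\ne e_1$. Let $Y$ consist of $V(R)$ and all branches that are not heavy, other than $B_{e_1}$. Then $Y\subseteq V(H^*)$ and $w(Y)\ge W/25$, so $|H^*|\ge80$. All vertices of $H^*$ except the ends of $e_1$ have the same neighbors as in $H$. By Lemma~\ref{lem:dense}(a), at least $(|H^*|-4)/2$ of them have degree at least $k-2$. Hence
\[
M\ge e(H^*)-3|H^*|\ge|H^*|\ge|Y|.
\]

Fix special routes of two distinct edges $e,e'$, and put $R_1=R_0+e+e'$. Let $V_0$ consist of the ends of $e$, of $e'$, and of the edge (if any) that forms an edge cut of $R_1$ with them. Thus $|V_0|\le6$.

A vertex of $R$ is its own \emph{foot}, and the feet of a vertex in a branch are the ends of the corresponding virtual edge. Call $(y,y')\in Y^2$ \emph{good} if $y,y'$ are not in the same branch and have distinct feet $v,v'$ outside $V_0$. Choosing $y$ and then $y'$ excludes weight at most $29\gamma W$ each time. So the good pairs satisfy $\sum w(y)w(y')\ge(W/50)^2$. By the Cauchy--Schwarz inequality,
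\[
\sum_{(y,y')\text{ good}}w(y)^2w(y')^2\ge\frac{(W/50)^4}{|Y|^2}.
\]

For a good pair, Theorem~\ref{thm:three} applied to $R_1+vv'$ gives a $(v,v')$-path in $R_1$ containing $e$ and $e'$. Use the two special routes for $e$ and $e'$, and default routes elsewhere. If $y$ lies in a branch, join it to $v$ inside that branch. If the virtual edge of that branch is the first edge of the path, join $y$ to the other end of this edge instead. Treat $y'$ in the same way. The resulting $(y,y')$-path determines the pair of special routes. Summing over all pairs of special routes, we get $\Sigma\ge\frac12M^2(W/50)^4/|Y|^2=\Omega(W^4)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\noindent\textbf{The lower bound.} Let $G$ be $k$-critical on $n$ vertices. Since $G$ has an odd cycle, we may assume that $n$ is large in terms of $k$. Let $s$ be given by Lemma~\ref{lem:sample}, and put $\eta=1/(16ks^2)$. Let $R$ be a center of $G$ for unit weights. Call a branch of $R$ \emph{small} if it has fewer than $\gamma\eta n$ vertices.

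If two branches are not small, take a cycle of $R$ through their virtual edges and apply Theorem~\ref{thm:quad} to both branches. This gives $\Omega_k(n^4)$ odd cycles. So assume that the set $A$, consisting of $V(R)$ and the small branches, has at least $n/2$ vertices.

If $R$ is a cycle, cut it into two arcs whose interiors, branches included, each have at least $n/5$ vertices. These interiors are the two sides of a $2$-cut, and Theorem~\ref{thm:quad} again applies. So assume that $R$ is $3$-connected.

Suppose that for some $p\in V(R)$, the small branches with terminal $p$ have total size at least $\eta n$. Let $H$ be the block of $G-p$ containing $V(R)\setminus\{p\}$. Put $w(y)=|B_{py}|$ if $py$ is a virtual edge with a small branch, and $w(y)=0$ otherwise. By Theorem~\ref{thm:quad}, every $(y,y')$-path in $H$ extends through $B_{py}$, $p$ and $B_{py'}$ to at least $c^2w(y)^2w(y')^2$ odd cycles. Lemma~\ref{lem:weight} now gives $\Omega_k(n^4)$ odd cycles.

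Suppose finally that there is no such $p$. By Lemma~\ref{lem:mark}, there is a removable $Z\subseteq A$ with $|Z|\ge n/(4k)$. Two distinct random vertices of $Z$ lie in branches with a common terminal with probability at most $2\eta n/(|Z|-1)\le s^{-2}$. So at least half of the $s$-subsets $F$ of $Z$ are scattered. For each of them, Lemma~\ref{lem:sample} gives an odd cycle $C$ with $V(C)\cap Z\subseteq F$ and $|V(C)\cap Z|\ge4$. Any one cycle arises from at most $\binom{|Z|-4}{s-4}$ sets $F$. Hence the number of odd cycles is at least
\[
\frac12\binom{|Z|}s\Big/\binom{|Z|-4}{s-4}=\frac12\binom{|Z|}4\Big/\binom s4=\Omega_k(n^4).
\]

\noindent\textbf{The upper bound.} Let $k\ge4$ and let $m$ be even.

\begin{constr}\label{con:four}
Take disjoint cliques $Q_1,\dots,Q_m$ of order $k-2$, and a path $v_1\dots v_m$ with $v_i\in Q_i$. Add two adjacent vertices $p_1,p_2$, and join both to every vertex of every $Q_i-v_i$. Finally, join $p_1$ to $v_1$ and $v_m$.
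\end{constr}

In a $(k-1)$-coloring, each $v_i$ has the color of $p_1$ or of $p_2$. These colors alternate along the path, so $v_1$ or $v_m$ has the color of $p_1$, which is impossible.

All vertices other than $p_1,p_2$ have degree $k-1$, and they induce a connected graph. If any edge other than $p_1p_2$ is deleted, color $p_1$ and $p_2$ first. Then color each remaining component greedily, in order of decreasing distance from an end of the deleted edge. If $p_1p_2$ is deleted, give $p_1,p_2$ the same color and color greedily towards a vertex of $Q_1-v_1$. Thus the graph is $k$-critical.

After deleting $p_1$ and $p_2$, any two vertices are joined by $O_k(1)$ paths, and only $O_k(n)$ cycles remain. A cycle meeting $\{p_1,p_2\}$ consists of at most two such paths, together with edges at $p_1$ and $p_2$. So there are $O_k(n^4)$ cycles in total.

The construction has $m(k-2)+2$ vertices. There are $k$-critical graphs of every order at least $k+2$ (see \cite{JT}), so a Haj\'os join with one of bounded order yields any large order $n$. This replaces one edge by a bounded graph, which multiplies the number of cycles by $O_k(1)$. \qed

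\section{Proof of Theorem \ref{thm:vertex}}

We attach a large independent set to a small core, as in Lov\'asz's critical graphs with large independence number \cite{L73}. The new task is to design the core so that few minimal sets arise.

\begin{constr}\label{con:vertex}
Let $t\ge3$, $d\ge2$ and $q=9t$. Divide $q$ colors into $t$ groups, each indexed by $\mathbb Z_9$. Let $P$ be a clique with a vertex $p_a$ for each color $a$. Every other vertex has a list of colors, and is joined to $p_a$ exactly when $a$ is not in its list.

For each group, take a copy $\Gamma_j$ of the following graph $\Gamma$. Its vertices are the pairs $(i,s)$ with \emph{layer} $i\in\mathbb Z_9$ and \emph{column} $s\in\{1,\dots,d-1\}$. The vertex $(i,s)$ has the list $\{i,i+1\}$, and is joined to $(i+1,s')$ whenever $s'\le s$.

A \emph{state} is a number $\sigma\in\{1,\dots,d\}$. Its \emph{readers} are the following vertices:
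\begin{itemize}
\item if $\sigma<d$, the vertices $(i,\sigma)$ with $i\in\{0,3,6\}$, each of which \emph{wants} the color $i$;
\item if $\sigma>1$, the vertices $(i,\sigma-1)$ with $i\in\{1,4,7\}$, each of which \emph{wants} the color $i+1$.
\end{itemize}
For each $y\in\{1,\dots,d\}^t$, add a vertex $u_y$ joined to the readers of $y_j$ in $\Gamma_j$, for all $j$. Its list consists of the colors wanted by these readers. Call the resulting graph $G$.
\end{constr}

We always give $p_a$ the color $a$. A vertex $(i,s)$ is \emph{low} if it has color $i$, and \emph{high} if it has color $i+1$. An edge from layer $i$ to layer $i+1$ is monochromatic exactly when its first end is high and its second end is low.

A state is \emph{active} in a coloring if all its readers are present and have the colors they want. The readers of a state want distinct colors, and the other color in a reader's list is $1$ modulo $3$, which no reader wants. Hence $u_y$ has no available color exactly when $y_j$ is active in $\Gamma_j$ for every $j$.

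\begin{claim}\label{cl:states}
Every list coloring of $\Gamma$ has exactly one active state, and every state is active in some list coloring. For each vertex $v$ of $\Gamma$, the graph $\Gamma-v$ has a list coloring in which every state has a reader with an unwanted color.
\end{claim}

\begin{proof}
Each column induces a $9$-cycle, so it is entirely low or entirely high. If a column is high, so are all earlier columns. Thus the list colorings are those in which the columns $s<\sigma$ are high and the others are low, for some state $\sigma$. In this coloring only $\sigma$ is active.

For $v=(i,s)$, color the earlier columns high and the later columns low. In column $s$, color the layers $i+1,\dots,i+4$ low and the layers $i+5,\dots,i+8$ high. This coloring is proper. In column $s$, some reader of the state $s+1$ is low and some reader of the state $s$ is high. Every other state has all its readers in some other column colored wrongly.
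\end{proof}

\begin{claim}\label{cl:two}
For distinct colors $a,b$, the graph $G-\{p_a,p_b\}$ is $(q-1)$-colorable.
\end{claim}

\begin{proof}
Replace $a$ and $b$ by one new color $*$, which is available at every vertex outside $P$. Color every $\Gamma_j$ low, using $*$ in place of $a$ and $b$. This fails only if $a,b$ are consecutive in one group, say $b=a+1$. In that group, color the layers $a$ and $a+2$ with $*$, the layer $a+1$ high, and the others low.

Now take a group containing neither $a$ nor $b$, and recolor its layer $0$ with $*$. Every state of this group has a reader with an unwanted color. So every $u_y$ has an available color from this group.
\end{proof}

\begin{claim}\label{cl:crit}
The graph $G$ is $(q+1)$-vertex-critical. If $d=2$, it is $(q+1)$-critical.
\end{claim}

\begin{proof}
By Claim~\ref{cl:states}, $G$ is not $q$-colorable, but it becomes so when any $u_y$ or any vertex of some $\Gamma_j$ is deleted. By Claim~\ref{cl:two}, $G-p_ap_b$ is $q$-colorable, and hence so is $G-p_a$.

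Each $u_y$ has degree $q$, so deleting an edge at $u_y$ leaves a $q$-colorable graph. Let $d=2$ and $v=(i,1)\in\Gamma_j$, and color $\Gamma_j-v$ as in the proof of Claim~\ref{cl:states}. If the edge from $v$ to $(i+1,1)$ is deleted, color $v$ high. If an edge $vp_a$ is deleted, give $v$ the color $a$. In both cases, for each state some wanted color is absent from its readers, so the coloring extends to $G$ minus that edge.
\end{proof}

\begin{claim}\label{cl:count}
We have $g(G)\le1+q(d^9+d^{19})$. If $d=2$, then $g(G)\le1+3q$.
\end{claim}

\begin{proof}
Let $M\ne P$ be a minimal vertex set that is not $(q-1)$-colorable. By Claim~\ref{cl:two}, $M\cap P=P-p_a$ for some color $a$, say in the group of $\Gamma_1$. The $(q-1)$-colorings of $G[M]$ are then the list colorings that avoid $a$. From now on we ignore readers that want $a$, also in the definition of an active state.

Put $U=M\cap\Gamma_1$ and order the layers as $a,a+1,\dots,a-1$. The first layer must be high and the last must be low, and the edges between these two layers impose no condition. A \emph{forward path} is a path in $U$ that visits consecutive layers in this order. A vertex of $U$ is \emph{forced high} if a forward path leads to it from the first layer. It is \emph{forced low} if a forward path leads from it to the last layer. Within a layer of $U$, if a vertex is forced high then so are those in earlier columns, and if it is forced low then so are those in later columns.

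If some vertex is forced both ways, then $M$ consists of $P-p_a$ and a forward path through all nine layers. There are at most $(d-1)^9$ such sets.

Otherwise, for $0\le\tau\le9$, define a coloring $\phi_\tau$ of $U$ as follows. Forced vertices get their forced colors. Every other vertex is low if it lies in the first $\tau$ layers, and high if not. Each $\phi_\tau$ is proper. Since $M$ is not colorable, every $\phi_\tau$ has an active state. By Claim~\ref{cl:states}, $M$ also contains all of $\Gamma_2,\dots,\Gamma_t$.

Exactly two values $i\in\{0,3,6\}$ satisfy $a\notin\{i,i+1,i+2\}$. For each of them, the layers $i,i+1$ are consecutive in our order, and none of their readers is ignored. Call these two pairs of layers \emph{early} and \emph{late}. Let $\alpha$ be the largest column of a vertex forced high in the second layer of the early pair, or $0$ if there is none. Let $\beta$ be the smallest column of a vertex forced low in the first layer of the late pair, or $d$ if there is none.

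Suppose that the early pair $i,i+1$ lies among the first $\tau$ layers, and that $\sigma$ is active in $\phi_\tau$. If $\sigma>1$, the reader $(i+1,\sigma-1)$ must be forced high. So $\sigma-1\le\alpha$. If $\sigma\le\alpha$, then layer $i$ has a vertex forced high in a column at least $\sigma$. The reader $(i,\sigma)$ is then forced high too, a contradiction. Hence $\sigma=\alpha+1$. Symmetrically, if the late pair lies after the first $\tau$ layers, any active state equals $\beta$.

Taking $\tau$ between the two pairs shows that $\alpha+1=\beta$. Call this value $\sigma$. It is the only active state in $\phi_0$ and in $\phi_9$, so all its readers are forced to the colors they want. Moreover, $M$ contains every $u_y$ with $y_1=\sigma$, since otherwise $\phi_9$ would extend to $M$.

Take a forward path from the first layer to the last reader of $\sigma$ in column $\sigma-1$. Take another from the first reader of $\sigma$ in column $\sigma$ to the last layer. (Omit a path if there is no such reader.) These paths force all readers of $\sigma$. By minimality, $M$ consists of $P-p_a$, the graphs $\Gamma_2,\dots,\Gamma_t$, the vertices $u_y$ with $y_1=\sigma$, the readers of $\sigma$, and the two paths.

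Each path has at most one vertex in each layer, so there are at most $d\cdot d^9\cdot d^9$ such sets. If $d=2$, the paths are determined by $\sigma$, so there are at most two. Summing over $a$ and adding the set $P$ proves the claim.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:vertex}.} Let $t=\lfloor(k-1)/9\rfloor$, so that $t\ge6$ and $t\ge k/11$. Join the graph of Construction~\ref{con:vertex} to a clique of order $k-1-9t$. Joining one vertex preserves both kinds of criticality, and increases each of $\chi$, $n$ and $g$ by one.

For $d=2$ we get a $k$-critical graph with $n=2^t+9t+k-1$ and $g\le k+18t\le3k$. Since $2^t>9t+1$, we have $g<n$. This proves (a).

For general $d$ we have $n\ge d^t$, and so $g\le2kd^{19}\le2k\,n^{209/k}$. This proves (b). \qed

\section{Concluding remarks}

We have determined the order of the minimum number of odd cycles in $k$-critical graphs for all large $k$. The threshold $k_0$ comes from Ramsey's theorem and is enormous. For $5\le k<k_0$, the order lies between $n^2$, by \cite{MY}, and $n^4$, by Construction~\ref{con:four}. Large degree is essential to our proof, both for removable sets and for the gain in Case 3 of Theorem~\ref{thm:quad}. Still, we expect the same answer.

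\begin{prob}
Does every $k$-critical graph on $n$ vertices have $\Omega(n^4)$ odd cycles for every $k\ge5$?
\end{prob}

Theorem~\ref{thm:vertex} shows that counting vertex-minimal subgraphs cannot give a bound better than $k\,n^{O(1/k)}$ for $k$-vertex-critical graphs. The graphs of Construction~\ref{con:vertex} also have many $(k-1)$-critical subgraphs that are not induced, and we do not obtain a counterexample to Problem~\ref{prob:G} from them. That problem is still open for every $k\ge5$. The vertex-critical version is also undecided for small $k$.

\begin{prob}
What is the least $k$ for which some $k$-vertex-critical graph $G$ has $g(G)<|V(G)|$? In particular, does every $4$-vertex-critical graph on $n$ vertices have at least $n$ induced odd cycles?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AZ} H. L. Abbott and B. Zhou, Some remarks on $(k-1)$-critical subgraphs of $k$-critical graphs, \emph{Combinatorica} 15 (1995), 469--474.

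\bibitem{AKS} N. Alon, M. Krivelevich and P. Seymour, Long cycles in critical graphs, \emph{J. Graph Theory} 35 (2000), 193--196.

\bibitem{BP} G. Bodwin and S. Patel, A trivial yet optimal solution to vertex fault tolerant spanners, \emph{Proc. PODC} (2019), 541--543.

\bibitem{BL} J. A. Bondy and S. C. Locke, Relative lengths of paths and cycles in 3-connected graphs, \emph{Discrete Math.} 33 (1981), 111--122.

\bibitem{CE} W. H. Cunningham and J. Edmonds, A combinatorial decomposition theory, \emph{Canad. J. Math.} 32 (1980), 734--765.

\bibitem{D} G. A. Dirac, On the structure of 5- and 6-chromatic abstract graphs, \emph{J. Reine Angew. Math.} 214/215 (1964), 43--52.

\bibitem{H} D. R. Hare, Tools for counting odd cycles in graphs, \emph{J. Combin. Theory Ser. B} 139 (2019).

\bibitem{JT} T. R. Jensen and B. Toft, \emph{Graph Coloring Problems}, Wiley, 1995.

\bibitem{L73} L. Lov\'asz, Independent sets in critical chromatic graphs, \emph{Studia Sci. Math. Hungar.} 8 (1973), 165--168.

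\bibitem{L} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{MY} J. Ma and T. Yang, Counting critical subgraphs in $k$-critical graphs, arXiv:1906.09598.

\bibitem{NI} H. Nagamochi and T. Ibaraki, A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph, \emph{Algorithmica} 7 (1992), 583--596.

\bibitem{P} H. Perfect, Applications of Menger's graph theorem, \emph{J. Math. Anal. Appl.} 22 (1968), 96--111.

\bibitem{ST} A. Shapira and R. Thomas, Color-critical graphs have logarithmic circumference, \emph{Adv. Math.} 227 (2011), 2309--2326.

\bibitem{S} M. Stiebitz, Subgraphs of colour-critical graphs, \emph{Combinatorica} 7 (1987), 303--312.

\bibitem{T} W. T. Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, 1966.

\end{thebibliography}

\end{document}
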